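\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exl}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FH}{\mathfrak H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\BBR}{\mathbb R}
\newcommand{\M}{\overline{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title{A Resolvent Proof of the Ito Formula\\
for Unbounded Quantum Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

The quantum Ito formula, which in the absence of a gauge term reads
\begin{equation}\label{diff}
f(M_t)=f(0)+\int_0^t\bigl(Df(M_s)(dM_s)+D^2_If(M_s)(dM_s,dM_s)\bigr),
\end{equation}
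was proved by Vincent-Smith \cite{V1} for bounded self-adjoint quantum
semimartingales. Brownian motion is unbounded, and in \cite{V3} he extended
the formula to a class of unbounded processes which contains it. His proof
rebuilds quantum stochastic calculus for infinite matrices of operators, so
that $e^{ipM}$ can be expanded in powers of $M$. Here we give a short proof
which starts from the resolvent of $M$ and stays within the calculus of
Hudson and Parthasarathy \cite{HP}.

Let $\FH=\bigoplus_{j\ge0}\FH^j$, where $\FH^j=L^2_{\rm sym}([0,1]^j)$, be
Bose--Fock space over $L^2[0,1]$, with inner product linear in the first
variable. Write $\pi^j$ for the projection onto $\FH^j$ and $\FH_{00}$ for
the algebraic sum of the $\FH^j$. For $g\in L^2[0,1]$ put
$e^j(g)=(j!)^{-1/2}g^{\otimes j}$ and $e(g)=\sum_je^j(g)$. The linear span of
the exponential vectors $e(g)$ is denoted by $\CE$.

A \emph{quantum semimartingale} is a quantum stochastic integral
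\begin{equation}\label{X}
X_t=cI+\int_0^t(E\,d\Lambda+F\,dA+G\,dA^\dagger+H\,ds),\qquad 0\le t\le1,
\end{equation}
with domain $\CE$, whose integrands are adapted, strongly measurable
processes of bounded operators such that, as functions of $s$,
\begin{equation}\label{int}
\nm{E_s}\in L^\infty[0,1],\qquad \nm{F_s},\ \nm{G_s}\in L^2[0,1],\qquad
\nm{H_s}\in L^1[0,1].
\end{equation}
It is \emph{regular} if $\sup_t\nm{X_t}<\infty$. Throughout, $M$ is a
\emph{symmetric} quantum semimartingale:
\[
M_t=\int_0^t(E\,d\Lambda+F\,dA+F^*\,dA^\dagger+H\,ds),
\qquad E=E^*,\quad H=H^*.
\]

When the closure $\M_t$ of $M_t$ is self-adjoint, put
\[
U_t(p)=e^{ip\M_t},\qquad V_t(p)=e^{ip(\M_t+E_t)},\qquad p\in\BBR.
\]
The \emph{quantum Duhamel formula} for $pM$ is the identity, on $\CE$,
\begin{equation}\label{Duh}
e^{ip\M_t}=I+\int_0^t\bigl(E^{(p)}d\Lambda+F^{(p)}dA+G^{(p)}dA^\dagger
+H^{(p)}ds\bigr),
\end{equation}
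where, with the time variable suppressed and integrals taken strongly,
\begin{equation}\label{coef}
\begin{split}
E^{(p)}&=V(p)-U(p),\\
F^{(p)}&=ip\int_0^1U((1-u)p)\,F\,V(up)\,du,\\
G^{(p)}&=ip\int_0^1V((1-u)p)\,F^*\,U(up)\,du,\\
H^{(p)}&=ip\int_0^1U((1-u)p)\,H\,U(up)\,du\\
&\quad-p^2\int_0^1\!\!\int_0^1u\,U((1-u)p)\,F\,V(u(1-v)p)\,F^*\,U(uvp)\,du\,dv.
\end{split}
\end{equation}
Let $C^{2+}(\BBR)$ consist of the $f\in L^1(\BBR)$ for which $p^2\hat f(p)$
is integrable. We identify $f$ with its continuous version and normalise the
Fourier transform so that $f(x)=\int\hat f(p)e^{ipx}\,dp$. The \emph{quantum
Ito formula} for $f$ is
\begin{equation}\label{Ito}
f(\M_t)=f(0)I+\int_0^t\bigl(E^fd\Lambda+F^fdA+G^fdA^\dagger+H^fds\bigr),
\end{equation}
where $B^f=\int_{\BBR}\hat f(p)B^{(p)}\,dp$ for $B=E,F,G,H$.

For a process $B$ of bounded operators let $\nm{B^k_j}_r$ be the $L^r$-norm
of $s\mapsto\nm{\pi^kB_s\pi^j}$, taken to be zero if an index is negative.
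The \emph{control matrix} $\kappa$ of $M$, introduced in \cite{V3}, has
entries
\[
\kappa^k_j=\sqrt{jk}\,\nm{E^{k-1}_{j-1}}_\infty+\sqrt j\,\nm{F^k_{j-1}}_2
+\sqrt k\,\nm{(F^*)^{k-1}_j}_2+\nm{H^k_j}_1,\qquad j,k\ge0,
\]
and acts on sequences by $(\kappa x)_k=\sum_j\kappa^k_jx_j$. A vector
$x\in\ell^2$ is \emph{analytic} for $\kappa$ if $\kappa^nx$ exists and lies
in $\ell^2$ for all $n$, and $\sum_nr^n\nm{\kappa^nx}/n!<\infty$ for some
$r>0$. Let $\ell_{00}$ be the space of finitely supported sequences. Our
object is to prove the main theorem of \cite{V3}.

\begin{Thm}\label{main}
Let $M$ be a symmetric quantum semimartingale, and suppose that every vector
in $\ell_{00}$ is analytic for its control matrix. Then, for every
$t\in[0,1]$,
\begin{itemize}
\item[\rm(i)] $M_t$ is essentially self-adjoint on $\CE$, and $\FH_{00}$ is
also a core for $\M_t$;
\item[\rm(ii)] the quantum Duhamel formula \eqref{Duh} holds for all real
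$p$;
\item[\rm(iii)] the quantum Ito formula \eqref{Ito} holds for all
$f\in C^{2+}(\BBR)$.
\end{itemize}
The processes $e^{ip\M}$ and $f(\M)$ are regular quantum semimartingales.
\end{Thm}

In \cite{V3} the radii of convergence are also required to have a common
positive lower bound. We do not need this. Indeed we use the control matrix
only for (i), because the rest of the theorem follows from (i) alone.

\begin{Thm}\label{gen}
Let $M$ be a symmetric quantum semimartingale, and suppose that $M_t$ is
essentially self-adjoint on $\CE$ for all $t$ in a set $S\subset[0,1]$ of
full measure. Then, for all real $p$ and all $f\in C^{2+}(\BBR)$, the right
sides of \eqref{Duh} and \eqref{Ito} are regular quantum semimartingales, and
both formulae hold for every $t\in S$.
\end{Thm}

This answers Problem 1 of \cite[\S16]{V3}, with essential self-adjointness
understood on the exponential domain. It also contains the regular
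self-adjoint case of \cite{V1}, which is not used in the proof.

The method is as follows. Let $R$ be the resolvent of $\M$ at a non-real
point $z$. The integrands which $R$ ought to have are bounded, so they define
a quantum semimartingale $N$. The product formula of Hudson and Parthasarathy
shows that the error $D=N-R$ satisfies, weakly,
\[
(M_t-z)D_t=\int_0^tdM_s\,D_s,
\]
and Gronwall's inequality forces $D=0$. The resulting formula for $R$ is the
Laplace transform in $p$ of \eqref{Duh}, and so gives \eqref{Duh} for all $p$.
This replaces the chaos matrix theory of adaptedness and integration in
\cite{V3}, the product formula for chaos matrices, the summation of the power
series, and the doubling argument which passes from small $p$ to all $p$.

Several ingredients come from earlier work. The idea of proving (i) by
comparison with $\kappa$ and Nelson's theorem is that of \cite{V3}, and the
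Fourier integration leading from (ii) to (iii) is that of \cite{V1}. For
regular $M$ the formula for the resolvent is an instance of the Ito formula
for analytic functions in \cite{V1}; see also Attal \cite{A1,A2}. Checking a
candidate for an inverse by the product rule is a familiar device in
stochastic calculus. In free stochastic calculus, Dabrowski
\cite[\S3.1]{Dab} obtains an Ito formula for resolvents of unbounded
integrals by a density argument. For other results on unbounded processes in
Fock space, see Belton \cite{Bel} for polynomials, Vincent-Smith \cite{V2} for
perturbations of Brownian motion, and Ji \cite{Ji}.

Section \ref{QSI} recalls the two formulae of Hudson and Parthasarathy on
which the proof rests. Part (i) of Theorem \ref{main} is proved in Section
\ref{ESA}. The resolvent is treated in Section \ref{RES}, and Theorem
\ref{gen} is deduced in Sections \ref{QDF} and \ref{QIF}. Section \ref{PROB}
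records two remaining problems.

\section{Quantum Stochastic Integrals.}\label{QSI}

A \emph{process} is a family of operators $B_s$, defined at least on $\CE$,
such that $s\mapsto B_se(g)$ is measurable for each $g\in L^2[0,1]$.
Splitting $[0,1]$ at $s$ gives $\FH=\FH_{s]}\otimes\FH_{(s}$, and $\CE$ is
the algebraic tensor product of the corresponding exponential domains. The
process is \emph{adapted} if $B_s=B_{s]}\otimes I$ on $\CE$ for each $s$,
where $B_{s]}$ is an operator in $\FH_{s]}$.

Let $\CA$ be the set of adapted processes of bounded operators. It is an
algebra, and it is closed under pointwise strong limits of sequences. If
$B\in\CA$ and $D$ is any adapted process, then $BD$ is an adapted process.

We use the following standard facts. They are due to Hudson and Parthasarathy
\cite[\S4]{HP}; for the present setting, with arbitrary test functions in
$L^2$, see \cite[\S25]{Par} and \cite[Chapter VI]{Mey}. The integral $X$ in
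\eqref{X} is defined on $\CE$ for any adapted integrands, bounded or not,
such that for each $g$
\[
\nm{E_se(g)}\in L^\infty,\qquad \nm{F_se(g)},\ \nm{G_se(g)}\in L^2,\qquad
\nm{H_se(g)}\in L^1.
\]
It is adapted, and $t\mapsto X_te(g)$ is continuous. For $g,h\in L^2[0,1]$
define the following functions of $s$, formed from the integrands of $X$:
\[
\alpha_X(g)=gE+G,\qquad \beta_X(g,h)=g\bar hE+gF+\bar hG+H.
\]
The \emph{first fundamental formula}, which determines $X$, is
\begin{equation}\label{first}
\ip{X_te(g)}{e(h)}=c\ip{e(g)}{e(h)}+\int_0^t\ip{\beta_X(g,h)e(g)}{e(h)}\,ds.
\end{equation}
If $Y$ is another such integral, the \emph{product formula} is
\begin{equation}\label{prod}
\begin{split}
\ip{X_te(g)}{Y_te(h)}={}&\ip{X_0e(g)}{Y_0e(h)}
+\int_0^t\Bigl(\ip{\beta_X(g,h)e(g)}{Y_se(h)}\\
&+\ip{X_se(g)}{\beta_Y(h,g)e(h)}
+\ip{\alpha_X(g)e(g)}{\alpha_Y(h)e(h)}\Bigr)ds.
\end{split}
\end{equation}

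From now on $E,F,F^*,H$ are the integrands of $M$. After changing $E$ on a
null set we may assume that $\nm{E_s}\le\nm E_\infty$ for all $s$. Since
$\beta_M(h,g)^*=\beta_M(g,h)$, formula \eqref{first} shows that each $M_t$ is
a symmetric operator. We need the usual estimate in the following form.

\begin{Lemma}\label{est}
Let $D$ be an adapted process with $\sup_s\nm{D_se(g)}<\infty$ for every $g$,
and let
\[
Y_t=\int_0^t(ED\,d\Lambda+FD\,dA+F^*D\,dA^\dagger+HD\,ds).
\]
For each $g$ there is a non-negative $w\in L^1[0,1]$, depending only on $M$
and $|g|$, such that
\[
\nm{Y_te(g)}^2\le\int_0^tw(s)\nm{D_se(g)}^2\,ds,\qquad 0\le t\le1.
\]
\end{Lemma}

\begin{proof}
By \eqref{int}, the integral $Y$ exists, the function $a=|g|\nm E+\nm F$ is in
$L^2$, and $b=|g|^2\nm E+2|g|\nm F+\nm H$ is in $L^1$. Put
$y(s)=\nm{Y_se(g)}$ and $x(s)=\nm{D_se(g)}$. Formula \eqref{prod}, with $X=Y$
and $h=g$, gives
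\[
y(t)^2\le\int_0^t(2bxy+a^2x^2)\,ds
\le\int_0^tby^2\,ds+\int_0^t(a^2+b)x^2\,ds.
\]
By Gronwall's inequality we may take $w=e^{\nm b_1}(a^2+b)$.
\end{proof}

\section{Essential Self-adjointness.}\label{ESA}

In this section we assume the hypothesis of Theorem \ref{main}. In particular
each column of $\kappa$ belongs to $\ell^2$. Fix $t$ and put $T=\M_t$.

\begin{Lemma}\label{block}
For all $j,k\ge0$ we have $\FH^j\subset\CD(T)$ and
$\nm{\pi^kT\varphi}\le\kappa^k_j\nm\varphi$ for $\varphi\in\FH^j$.
\end{Lemma}

\begin{proof}
For $\varphi\in\FH^j$ put
$\nabla_s\varphi=\sqrt j\,\varphi(\,\cdot\,,s)\in\FH^{j-1}$, with
$\nabla_s=0$ on $\FH^0$. Then
\[
\int_0^1\nm{\nabla_s\varphi}^2ds=j\nm\varphi^2,\qquad
\nabla_se^j(g)=g(s)e^{j-1}(g)\quad(j\ge1).
\]
Thus $e^j(g)$ and $\nabla_se^j(g)$ are the $j$th Fourier coefficients of
$\theta\mapsto e(e^{i\theta}g)$ and
$\theta\mapsto e^{i\theta}g(s)e(e^{i\theta}g)$ respectively.

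The function $\theta\mapsto M_te(e^{i\theta}g)$ is bounded, by Lemma
\ref{est} with $D=I$. By \eqref{first} it is then weakly continuous, and so
Bochner integrable. Since $T$ is closed, it follows that $e^j(g)\in\CD(T)$
and that $Te^j(g)$ is the $j$th Fourier coefficient of this function.

Now write \eqref{first} for $M$ with the test functions $e^{i\theta}g$ and
$e^{i\tau}h$, and compare the coefficients of $e^{i(j\theta-k\tau)}$. For
$\varphi=e^j(g)$ and $\psi=e^k(h)$ this gives
\[
\ip{T\varphi}{\psi}=\int_0^t\bigl(\ip{E_s\nabla_s\varphi}{\nabla_s\psi}
+\ip{F_s\nabla_s\varphi}{\psi}+\ip{F_s^*\varphi}{\nabla_s\psi}
+\ip{H_s\varphi}{\psi}\bigr)\,ds.
\]
The identity extends to the linear spans of such vectors, which are dense in
$\FH^j$ and $\FH^k$. On these spans the Cauchy--Schwarz inequality yields
$|\ip{T\varphi}{\psi}|\le\kappa^k_j\nm\varphi\nm\psi$, and hence
$\nm{\pi^kT\varphi}\le\kappa^k_j\nm\varphi$. As
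$\sum_k(\kappa^k_j)^2<\infty$, the closed operator $T$ is bounded on a dense
subspace of $\FH^j$. It is therefore defined on all of $\FH^j$, with the same
bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $T_0\subset T$ be the closure of the restriction of $T$ to $\FH_{00}$.
For $\psi\in\FH$ put $\nu(\psi)=(\nm{\pi^j\psi})_{j\ge0}$ and
$\psi_n=\sum_{j\le n}\pi^j\psi$. If $\kappa\nu(\psi)\in\ell^2$ then, by Lemma
\ref{block} and dominated convergence,
\[
\sup_{m>n}\nm{T(\psi_m-\psi_n)}^2\le
\sum_k\Bigl(\sum_{j>n}\kappa^k_j\nm{\pi^j\psi}\Bigr)^2\longrightarrow0
\qquad(n\to\infty).
\]
In this case $\psi\in\CD(T_0)$ and $\nu(T_0\psi)\le\kappa\nu(\psi)$
entrywise.

Let $\psi\in\FH_{00}$, so that $\nu(\psi)\in\ell_{00}$. Since the entries of
$\kappa$ are non-negative, induction gives $\psi\in\CD(T_0^n)$ and
$\nu(T_0^n\psi)\le\kappa^n\nu(\psi)$ for all $n$. Therefore
$\nm{T_0^n\psi}\le\nm{\kappa^n\nu(\psi)}$, and $\psi$ is an analytic vector
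for $T_0$. Nelson's theorem (\cite{Nel}, \cite[Theorem X.39]{RS}) states that
a closed symmetric operator with a dense set of analytic vectors is
self-adjoint. So $T_0$ is self-adjoint, and it equals its symmetric extension
$T$.
\end{proof}

\section{The Resolvent Process.}\label{RES}

From here on we assume only the hypothesis of Theorem \ref{gen}. Processes
constructed from $\M$ are given the value zero at times outside $S$. For real
$\lambda$ with $|\lambda|>\nm E_\infty$, and $s\in S$, put
\[
R_s=(\M_s+i\lambda)^{-1},\qquad Q_s=(\M_s+E_s+i\lambda)^{-1}.
\]
Both operators have range $\CD(\M_s)$ and norm at most $1/|\lambda|$.
Essential self-adjointness means that the subspaces $(M_s\pm i\lambda)\CE$
are dense in $\FH$.

\begin{Lemma}\label{adapt}
The processes $R$, $Q$, $U(p)$ and $V(p)$ belong to $\CA$.
\end{Lemma}

\begin{proof}
If $s,t\in S$ and $\psi\in\CE$ then
$(R_s-R_t)(M_t+i\lambda)\psi=R_s(M_t-M_s)\psi$, which tends to zero as
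$s\to t$. Hence $R$ is strongly continuous on $S$, and so measurable.

We have $M_t=M_{t]}\otimes I$ on $\CE$, with $M_{t]}$ symmetric. For $t\in S$
the range of $M_{t]}+i\lambda$ is dense, because that of $M_t+i\lambda$ is.
Its inverse therefore extends to a bounded operator $R_{t]}$ on $\FH_{t]}$.
The operators $R_t$ and $R_{t]}\otimes I$ agree on $(M_t+i\lambda)\CE$, and
so are equal. Thus $R\in\CA$, and consequently
$Q=\sum_{n\ge0}R(-ER)^n\in\CA$.

Finally, if $T$ is self-adjoint and $p\ne0$, the spectral theorem shows that
$e^{ipT}$ is the strong limit of $(i\lambda_n)^n(T+i\lambda_n)^{-n}$, where
$\lambda_n=n/p$. Hence $U(p),V(p)\in\CA$. The case $p=0$ is trivial.
\end{proof}

\begin{Thm}[Resolvent Formula]\label{res}
Define
\[
E'=Q-R,\qquad F'=-RFQ,\qquad G'=-QF^*R,\qquad H'=-R(HR+FG'),
\]
and let
\[
N_t=(i\lambda)^{-1}I+\int_0^t(E'\,d\Lambda+F'\,dA+G'\,dA^\dagger+H'\,ds).
\]
Then $R_t=N_t$ on $\CE$ for every $t\in S$.
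\end{Thm}

\begin{proof}
The four integrands belong to $\CA$ and satisfy \eqref{int}, so $N$ is a
quantum semimartingale. At times in $S$ they map $\FH$ into the domain of
$L=\M+i\lambda$. From $LR=I$ and $(L+E)Q=I$ we obtain
\begin{align*}
LE'+EE'&=-ER, & LF'+FE'&=-FR,\\
LG'+EG'&=-F^*R, & LH'+FG'&=-HR.
\end{align*}
Multiply these identities by $g\bar h$, $g$, $\bar h$ and $1$ respectively
and add. Since $\alpha_M(h)^*=\bar hE+F$, the result is
\begin{equation}\label{alg}
L\beta_N(g,h)+\alpha_M(h)^*\alpha_N(g)=-\beta_M(g,h)R.
\end{equation}

Apply \eqref{prod} to the pair $N$, $M-i\lambda$. Under the integral sign,
move every operator to the left side of the inner product. This is allowed
because $\beta_N(g,h)e(g)\in\CD(L)$, while $\alpha_M(h)$ and $\beta_M(h,g)$
are bounded. By \eqref{alg},
\begin{equation}\label{weak}
\ip{N_te(g)}{(M_t-i\lambda)e(h)}=\ip{e(g)}{e(h)}
+\int_0^t\ip{\beta_M(g,h)D_se(g)}{e(h)}\,ds,
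\end{equation}
where $D=N-R$.

The process $D$ is adapted and $\sup_s\nm{D_se(g)}<\infty$ for each $g$. Let
$Y$ be the integral associated with $D$ in Lemma \ref{est}. By \eqref{first}
the last term of \eqref{weak} is $\ip{Y_te(g)}{e(h)}$. For $t\in S$ we also
have $\ip{e(g)}{e(h)}=\ip{R_te(g)}{(M_t-i\lambda)e(h)}$. Therefore
\[
\ip{D_te(g)}{(M_t-i\lambda)\psi}=\ip{Y_te(g)}{\psi},
\qquad \psi\in\CE,\quad t\in S.
\]
The vectors $(M_t-i\lambda)\psi$ are dense in $\FH$, and
$\nm{(M_t-i\lambda)\psi}\ge|\lambda|\nm\psi$. It follows that
\begin{equation}\label{DY}
\nm{D_te(g)}\le|\lambda|^{-1}\nm{Y_te(g)},\qquad t\in S.
\end{equation}
As $S$ has full measure, Lemma \ref{est} now gives
\[
\nm{Y_te(g)}^2\le\lambda^{-2}\int_0^tw(s)\nm{Y_se(g)}^2\,ds,
\qquad 0\le t\le1.
\]
By Gronwall's inequality $Y_te(g)=0$ for all $t$, and by \eqref{DY}
$D_te(g)=0$ for $t\in S$.
\end{proof}

\section{Quantum Duhamel Formula.}\label{QDF}

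The integrals in \eqref{coef} are strong limits of Riemann sums, so by Lemma
\ref{adapt} the four processes defined there belong to $\CA$. They are
strongly continuous in $p$ for each $s$, and hence jointly measurable in
$(s,p)$. They satisfy
\begin{equation}\label{bd}
\begin{gathered}
\nm{E^{(p)}_s}\le2,\qquad \nm{F^{(p)}_s},\ \nm{G^{(p)}_s}\le|p|\nm{F_s},\\
\nm{H^{(p)}_s}\le|p|\nm{H_s}+\tfrac12p^2\nm{F_s}^2.
\end{gathered}
\end{equation}
The right side of \eqref{Duh} is therefore a quantum semimartingale, which we
denote by $Z^{(p)}$.

\begin{Thm}\label{duh}
For every real $p$ and every $t\in S$ we have $Z^{(p)}_t=e^{ip\M_t}$ on
$\CE$. Moreover $Z^{(p)}$ is regular.
\end{Thm}

\begin{proof}
For strongly continuous, polynomially bounded operator functions $B$ and $C$
on $[0,\infty)$, and $\lambda>\nm E_\infty$, write
\[
\CL B=\int_0^\infty e^{-\lambda p}B(p)\,dp,\qquad
(B*C)(p)=\int_0^pB(p-q)C(q)\,dq.
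\]
By Fubini's theorem $\CL(B*C)=(\CL B)(\CL C)$. At each time in $S$ the
spectral theorem gives $\CL U=iR$ and $\CL V=iQ$. The substitutions $q=up$
and $r=uvp$ in \eqref{coef} show that
\[
F^{(\cdot)}=iU*(FV),\qquad G^{(\cdot)}=iV*(F^*U),\qquad
H^{(\cdot)}=iU*\bigl(HU+FG^{(\cdot)}\bigr).
\]
Hence, in the notation of Theorem \ref{res},
\begin{equation}\label{lap}
\CL E^{(\cdot)}=iE',\quad \CL F^{(\cdot)}=iF',\quad \CL G^{(\cdot)}=iG',\quad
\CL H^{(\cdot)}=iH',\quad \CL I=iN_0.
\end{equation}

Fix $t\in S$ and $g,h\in L^2[0,1]$, and put
\[
\Phi(p)=\ip{(Z^{(p)}_t-U_t(p))e(g)}{e(h)}.
\]
Express the term in $Z^{(p)}_t$ by \eqref{first}. By \eqref{bd} the integrand
there is bounded by $1+p^2$ times an integrable function of $s$. Thus $\Phi$
is continuous, $\Phi(p)=O(1+p^2)$, and Fubini's theorem with \eqref{lap}
gives
\[
\int_0^\infty e^{-\lambda p}\Phi(p)\,dp=i\ip{(N_t-R_t)e(g)}{e(h)}=0
\qquad\text{for all }\lambda>\nm E_\infty.
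\]
By the uniqueness theorem for Laplace transforms, $\Phi=0$ on $[0,\infty)$.
This proves \eqref{Duh} for $p\ge0$. The formula is unchanged when $(p,M)$ is
replaced by $(-p,-M)$, and $-M$ satisfies the same hypothesis as $M$. So it
holds for $p\le0$ as well.

Finally, $\nm{Z^{(p)}_t\psi}=\nm\psi$ for $\psi\in\CE$ and $t\in S$, and by
continuity this holds for all $t$. Hence $Z^{(p)}$ is regular.
\end{proof}

\section{Quantum Ito Formula.}\label{QIF}

\begin{proof}[Proof of Theorems \ref{gen} and \ref{main}]
The assertions of Theorem \ref{gen} about \eqref{Duh} are Theorem \ref{duh}.
Let $f\in C^{2+}(\BBR)$. Then $\hat f$ is continuous and $(1+p^2)\hat f(p)$
is integrable. By \eqref{bd} the processes $E^f,F^f,G^f,H^f$ exist as strong
improper Riemann integrals, belong to $\CA$, and satisfy \eqref{int}. So the
right side of \eqref{Ito} is a quantum semimartingale $Z^f$. For $t\in S$,
\begin{align*}
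\ip{Z^f_te(g)}{e(h)}&=\int_{\BBR}\hat f(p)\ip{Z^{(p)}_te(g)}{e(h)}\,dp\\
&=\int_{\BBR}\hat f(p)\ip{e^{ip\M_t}e(g)}{e(h)}\,dp
=\ip{f(\M_t)e(g)}{e(h)}.
\end{align*}
The first equality follows from \eqref{first}, the identity
$\int\hat f=f(0)$ and Fubini's theorem, which applies by \eqref{bd}. The
second is Theorem \ref{duh}, and the third is the spectral theorem. This
proves \eqref{Ito}. The bound $\nm{Z^f_t\psi}\le\nm f_\infty\nm\psi$,
$\psi\in\CE$, extends from $t\in S$ to all $t$ by continuity, so $Z^f$ is
regular. Theorem \ref{gen} is proved.

Under the hypothesis of Theorem \ref{main}, Section \ref{ESA} gives (i).
Theorem \ref{gen}, with $S=[0,1]$, gives the remaining assertions.
\end{proof}

When $E=0$ we have $V=U$ and $E^f=0$. In the differential notation of
\cite{V1,V3} the other integrands are $F^f=Df(\M)(F)$, $G^f=Df(\M)(F^*)$ and
$H^f=Df(\M)(H)+D^2_If(\M)(F,F^*)$, and \eqref{Ito} takes the form
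\eqref{diff}.

\begin{Exl}
Let $M=A+A^\dagger$ be Brownian motion, so that $F=I$ and $E=H=0$. The
non-zero entries of $\kappa$ are $\kappa^{j-1}_j=\kappa^j_{j-1}=\sqrt j$. If
$x$ is supported in $\{0,\dots,m\}$ then
$\nm{\kappa^nx}\le2^n((m+n)!/m!)^{1/2}\nm x$, so Theorem \ref{main} applies.
Here $F^{(p)}=G^{(p)}=ipU(p)$ and $H^{(p)}=-\frac12p^2U(p)$, and we recover
the classical formula in its Fock space form:
\[
f(\M_t)=f(0)I+\int_0^tf'(\M_s)\,dM_s+\frac12\int_0^tf''(\M_s)\,ds.
\]
\end{Exl}

Theorem \ref{gen} also gives the perturbation theorem of \cite[\S15]{V3},
which is proved there, for $E=0$, by rearranging Duhamel expansions.

\begin{Cor}
Let $M$ be as in Theorem \ref{gen} and let $J$ be a regular symmetric quantum
semimartingale. Then $M+J$ satisfies the quantum Duhamel and quantum Ito
formulae.
\end{Cor}

\begin{proof}
Adding a bounded symmetric operator preserves essential self-adjointness on
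$\CE$, so Theorem \ref{gen} applies to $M+J$.
\end{proof}

\section{Further Problems.}\label{PROB}

Theorem \ref{gen} reduces the Ito formula for a symmetric quantum
semimartingale to a question of self-adjointness. The control matrix settles
that question using only the norms of the blocks of the integrands.

\medskip\noindent
\emph{Problem 1. Find a criterion for essential self-adjointness on $\CE$
which takes account of cancellation between the blocks.}

\medskip\noindent
In Section \ref{RES} the boundedness of $E_s$, $F_s$ and $H_s$ is used both
to define $N$ and to estimate $Y$.

\medskip\noindent
\emph{Problem 2. Does Theorem \ref{res} extend to integrands which are only
relatively bounded with respect to $\M_s$?}

\begin{thebibliography}{99}

\bibitem{A1} S. ATTAL, `An algebra of non-commutative bounded
semimartingales: square and angle quantum brackets', J. Funct. Anal. 124
(1994) 292--332.

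\bibitem{A2} S. ATTAL, `The structure of the quantum semimartingale
algebras', J. Operator Theory 46 (2001) 391--410.

\bibitem{Bel} A. C. R. BELTON, \emph{A matrix formulation of quantum
stochastic calculus} (D.Phil. thesis, University of Oxford, 1998).

\bibitem{Dab} Y. DABROWSKI, `A free stochastic partial differential
equation', arXiv:1008.4742.

\bibitem{HP} R. L. HUDSON and K. R. PARTHASARATHY, `Quantum Ito's formula and
stochastic evolutions', Comm. Math. Phys. 93 (1984) 301--323.

\bibitem{Ji} U. C. JI, `Functional It\^o formula for quantum
semimartingales', RIMS K\^oky\^uroku 1227 (2001).

\bibitem{Mey} P. A. MEYER, \emph{Quantum probability for probabilists}
(Lecture Notes in Mathematics 1538, Springer-Verlag, 1993).

\bibitem{Nel} E. NELSON, `Analytic vectors', Ann. of Math. 70 (1959)
572--615.

\bibitem{Par} K. R. PARTHASARATHY, \emph{An introduction to quantum
stochastic calculus} (Birkh\"auser, 1992).

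\bibitem{RS} M. REED and B. SIMON, \emph{Methods of modern mathematical
physics II: Fourier analysis, self-adjointness} (Academic Press, 1975).

\bibitem{V1} G. F. VINCENT-SMITH, `The Ito formula for quantum
semimartingales', Proc. London Math. Soc. (3) 75 (1997) 671--720.

\bibitem{V2} G. F. VINCENT-SMITH, `The Ito formula for perturbed Brownian
martingales', Bull. London Math. Soc. 32 (2000) 736--745.

\bibitem{V3} G. F. VINCENT-SMITH, `The Ito formula for essentially
self-adjoint quantum semimartingales', arXiv:math/0012183 (2000).

\end{thebibliography}

\end{document}
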